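# Delayed Emergence of Order in Textured Patterns Near Onset

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relaxation of noise under the two-dimensional Swift–Hohenberg equation begins with a stage in which the disorder function decays as $\bar\delta(\beta)\sim t^{-\beta/2}$. This stage has been attributed to linear dynamics, and its end to saturation of the amplitude. We prove the law, with its prefactor, for the full nonlinear equation at a small distance $\epsilon$ from onset. It holds for $t\le\epsilon^{-4/3+o(1)}$, although the amplitude saturates at $t\sim\epsilon^{-1}\log(1/\epsilon)$. In between, the texture is a Gaussian random wave of mean square $\epsilon/3$. The exponent $4/3$ is sharp in the sense that the excess kurtosis of the directionally filtered field is negative and of exact order $\epsilon t^{3/4}$. Hence the transition to coarsening cannot collapse in the variable $\epsilon t$ as $\epsilon\to0$. A weak nonvariational term changes neither the law nor its prefactor.

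## I. Introduction

Convecting fluids, chemical reactors and vibrated granular layers form disordered textures when they are quenched past the onset of patterns [1]. The disorder function $\bar\delta(\beta)$ was introduced to characterize such states [2]. Gunaratne, Ratnaweera and Tennekone [3] computed it numerically for the Swift–Hohenberg equation (SHE). They found it to be intensive and independent of the realization. It decayed as $t^{-\beta/2}$ up to a sharp transition, after which coarsening set in. Curves for different $\epsilon$ collapsed in the variable $\epsilon t$, and a nonvariational term did not affect the first stage.

The two stages were later seen in experiments [4]. Hu *et al.* [5] obtained the exponent $\beta/2$ from the linearized equation and identified the transition with saturation, in line with earlier work on the structure factor [6]. The second stage has been studied by simulations and scaling arguments [7].

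The closest nonlinear theory is the Hartree closure [8], whose dynamics was solved by Mulet and Stariolo [9]. It assumes Gaussian statistics and gives no estimate of its error or duration. Closures of this kind have been proved for weakly coupled Allen–Cahn equations [10]. Those equations obey a comparison principle and have no circle of critical wave vectors. Rigorous amplitude equations for the SHE [11] describe finitely many critical directions over times of order $1/\epsilon$.

Here all directions are present. We show that the Hartree solution is asymptotically exact long after saturation, and we determine the size of its error. In particular,

$$\bar\delta(\beta)\simeq(2-\beta)\,\frac{\Gamma\!\left(\frac{1+\beta}{2}\right)}{\sqrt\pi}\left(\frac{\pi}{4t}\right)^{\beta/2}\tag{1}$$

up to the time scale $\epsilon^{-4/3}$.

Section II defines the model and the Gaussian texture. Section III develops the estimates that we need. The main results, Theorems 1–3, are stated and proved in Section IV. Section V treats the nonvariational term.

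## II. The Disorder Function and the Gaussian Texture

We study

$$\partial_tu=\epsilon u-Lu-u^3-\nu|\nabla u|^2,\qquad L=(1+\triangle)^2,\tag{2}$$

on a periodic square of side $R$. The symbol of $L$ is $\omega(k)^2$, where $\omega(k)=|k|^2-1$. Spatial averages are written $\langle\cdot\rangle$, and $\|f\|_2^2=\langle f^2\rangle$. The disorder function is

$$\bar\delta(\beta)=(2-\beta)\frac{\langle|(\triangle+k_0^2)u|^\beta\rangle}{k_0^{2\beta}\langle|u|\rangle^\beta},\qquad0<\beta<2 .$$

The initial state is white noise with a short-distance cutoff:

$$u(0)=\sigma\xi,\qquad \xi=R^{-1}\sum_kS(k)^{1/2}\xi_ke^{ik\cdot x}.$$

The $\xi_k$ are standard Gaussians, independent except that $\xi_{-k}=\bar\xi_k$. The fixed function $S\ge0$ is smooth, radial, compactly supported, and equal to 1 for $|k|\le2$.

Fix $A\ge1$ and $\eta>0$. Throughout, $\epsilon\to0$, the observation time is $T\ge1$, and

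$$\epsilon^{-1}\le R\le\epsilon^{-A},\qquad\epsilon^A\le\sigma\le\epsilon^{1/2},\qquad\lambda:=\epsilon T^{3/4}+|\nu|\epsilon^{1/2}T^{7/8}\le\epsilon^\eta.\tag{3}$$

The symbols $\lesssim$ and $\asymp$ hide constants. A quantity is *negligible* if it is $O(\epsilon^M)$ for every $M$. As in Ref. [12], $X\prec Y$ means that for every $\zeta>0$ we have $|X|\le\epsilon^{-\zeta}Y$ outside an event of negligible probability. This absorbs sums over dyadic scales.

We use two standard facts about standard Gaussian vectors [13]:

- A polynomial of fixed degree is $\prec$ its root mean square.
- The points farther than $r$ from a set of probability at least $1/2$ have probability at most $e^{-r^2/2}$.

Bounds of the first kind hold simultaneously in positions, times and directions, by a union bound over a grid of polynomially small spacing.

Let $G(t)=e^{-tL}\xi$ and $c(t)=\mathbb EG^2$. Put $\tau=1+t$ and $d_t=\tau^{-1/2}$. Since $R\ge\epsilon^{-1/3}\sqrt T$, Poisson summation replaces sums over $k$ by integrals with negligible error. Using $d^2k=\pi\,d\omega$ we find $c\asymp d_t$. For $t\ge\log^2(1/\epsilon)$, up to negligible errors,

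$$c=(32\pi t)^{-1/2},\qquad\mathbb E\big[(\triangle+1+h)G\big]^2=c\left(h^2+\frac1{4t}\right).\tag{4}$$

The Hartree solution [8,9] is $a(t)G(t)$, where $\dot a=(\epsilon-3m)a$, $m=a^2c$ and $a(0)=\sigma$. Explicitly,

$$y(t):=a^{-2}=\sigma^{-2}e^{-2\epsilon t}+6\int_0^te^{-2\epsilon(t-s)}c(s)\,ds.\tag{5}$$

The two terms are equal at the saturation time

$$T_0\simeq(2\epsilon)^{-1}\log(\sqrt\epsilon/\sigma^2).$$

For $t\ge T_0$ we have $m\asymp\epsilon$, and $m\simeq\epsilon/3$ once $\epsilon(t-T_0)\gg1$.

The integral in (5) is $\asymp d_t\min(t,1/\epsilon)$. With $D=t\partial_t$, it follows that

$$m\lesssim\epsilon,\qquad a^2\lesssim\epsilon/d_t,\qquad|D^jy|\prec y.\tag{6}$$

For the last bound, substitute $s=rt$ in the integral. The first term of (5) and its derivatives are negligible once $\epsilon t\ge\log^2(1/\epsilon)$.

## III. Wave Packets and Screening

Fix $0<\theta<\eta/10$ and set

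$$\kappa=(1+T)^{-1/4},\qquad\vartheta=\epsilon^\theta,\qquad\Lambda=\lambda/\vartheta^2,\qquad\mu(t)=\kappa\tau^{1/4}.$$

For $t\le T$ we have $\mu\le1$ and $d_t\ge\kappa^2$.

Let $\chi$ be a smooth even function with values in $[0,1]$, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Let $K$ be the low-pass filter with symbol $\chi(|q|/\vartheta\kappa)$, and define

$$\mathcal C(f,g,h)=fgh-K(fg)h-K(fh)g-K(gh)f .$$

With $u=az$, Eq. (2) becomes

$$(\partial_t+L)z=-3\rho z-\mathcal N(z),\qquad\rho=a^2K(z^2-c),\tag{7}$$

where $\mathcal N(z)=a^2\mathcal C(z,z,z)+\nu a|\nabla z|^2$.

The term $\mathcal C$ is small because few quadruples of critical wave vectors contribute to it. The intensity fluctuation $\rho$ feeds back on itself with strength $\epsilon t\gg1$, so this feedback must be inverted before we iterate. The inversion is a dynamical counterpart of screening in critical phenomena [14].

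### A. Cells and norms

In this section all fields have spectrum in a fixed disc, and $\rho$ denotes any field with spectrum in the support of $K$.

At time $t$, divide Fourier space into shells of widths $d=2^jd_t$. Their cutoffs are $\chi(\omega/d_t)$ for $j=0$ and $\chi(\omega/d)-\chi(2\omega/d)$ for $j\ge1$. Take also a smooth partition of unity adapted to a grid of squares $Q$ of side $\kappa$. The product of the two cutoffs defines a *cell* $B=(d,Q)$ and a filter $P_B$. The thinnest cells have the Newell–Whitehead–Segel shape [15], and our count of their interactions adapts the argument of Fefferman and Córdoba [16].

Because $d\ge\kappa^2$, each cutoff is a smooth bump on a rectangle of sides $\kappa$ and $\min(d,\kappa)$. Hence, for $0\le r\le t$, the kernel of $P_B(rL)^je^{-rL}$ has $L^1$ norm $\lesssim e^{-c_0rd^2}$ for some constant $c_0>0$.

Put

$$n_d=(d+\kappa)/\kappa^2,\qquad n=n_{d_t},\qquad b=d_t/n .$$

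Inside a disc of radius $\alpha\gtrsim\kappa$, or a sector of angle $\alpha$, a shell meets $O(\alpha n_d)$ squares. Note that $n_d\le n\,d/d_t$.

Let $X_{d,e}$ have symbol $\chi(e\cdot q/d)$. It averages over a length $1/d$ along the unit vector $e$. Let $\Delta_P$ be smooth dyadic filters onto $P/2\le|q|\le2P$, with $\Delta_0$ the spatial mean. For $p=2,\infty$ define

$$\|f\|_{\pm,p}=\max_d\,(d/d_t)^{\pm1}\big\|\big(\|P_{d,Q}f\|_p\big)_Q\big\|_{\ell^p},$$

$$\|\rho\|_X=\sup_{e,\;d\ge d_t}\frac{d_t}{d}\|X_{d,e}\rho\|_\infty,\qquad\|g\|_Y=\max_{P\le4\vartheta\kappa}\Big(1+\frac P{d_t}\Big)\|\Delta_Pg\|_X .$$

We omit $p$ when $p=\infty$. Up to logarithms, $\|f\|_{+,2}$ is equivalent to $\|f\|_2+\sqrt\tau\,\|(1+\triangle)f\|_2$, and $\|\cdot\|_{-,2}$ is its dual.

### B. Products

**Lemma 1.** *For $p=2,\infty$,*

- (a) $\|\mathcal C(f,g,h)\|_{-,p}\prec\vartheta^{-2}n^2d_t\,\|f\|_+\|g\|_+\|h\|_{+,p}$,
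- (b) $\|\rho h\|_{-,p}\prec\|\rho\|_X\|h\|_{+,p}$,
- (c) $\|fg\|_Y\prec n\,\|f\|_+\|g\|_+$.

*Proof.* (a) Let $k_1+k_2+k_3+k_4=0$, with $k_i$ in a shell of width $d_i$, and let $d_*=\max d_i$. Put $q_1=k_2+k_3$, $q_2=k_1+k_3$ and $q_3=k_1+k_2$. The symbol of $\mathcal C$ is $1-\sum_iK(q_i)$. We have

$$\sum_i|q_i|^2=\sum_i|k_i|^2,\qquad2q_1\cdot q_2=|k_3|^2+|k_4|^2-|k_1|^2-|k_2|^2,$$

and similarly for the other pairs.

Suppose that $d_*$ is below a small constant. Then one of the $q_i$, say $q_3$, has length at least 1. The components of $q_1$ and $q_2$ along it are $O(d_*)$, and $q_1\cdot q_2=O(d_*)$. In the plane this forces $|q_1||q_2|\lesssim d_*$. If one of $|q_1|,|q_2|$ is below $\vartheta\kappa$, the symbol vanishes unless the other is below $2\vartheta\kappa$. Wherever the symbol is nonzero, therefore,

$$(|q_1|+\kappa)(|q_2|+\kappa)\lesssim d_*/\vartheta^2.$$

Fix the square of one vector $k_l$, and choose two other indices $i,j$. Two of the three pair sums of $k_l,k_i,k_j$ are $\pm q_1$ and $\pm q_2$. For given dyadic sizes $\alpha_1,\alpha_2$ of $|q_1|+\kappa$ and $|q_2|+\kappa$, the vectors $k_i,k_j$ are thus confined, one after the other, to discs of radii $O(\alpha_1)$ and $O(\alpha_2)$. The fourth square then has $O(1)$ choices. So the number of contributing quadruples is $\prec\vartheta^{-2}d_*n_{d_i}n_{d_j}$. For $d_*\gtrsim1$ this bound is trivial.

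Choose $i,j$ to be the two narrowest shells other than $l$. The count is then

$$\prec\vartheta^{-2}n^2d_t\prod_{i=1}^4(d_i/d_t).\tag{8}$$

Bound each term by Hölder's inequality. The product in (8) cancels the weights in the norms. Fixing the output square gives the case $p=\infty$. Fixing in turn the output square and the square of $h$ gives $p=2$, by Schur's test.

(b) In $P_B(\rho P_{B'}h)$ the two squares lie within $O(\kappa)$ of each other. Let $e$ point to the center of $Q$, and let $d_*=\max(d_B,d_{B'})$. The identity $|k|^2-|k'|^2=(k-k')\cdot(k+k')$ gives $|e\cdot(k-k')|\lesssim d_*$. We may therefore replace $\rho$ by $X_{Cd_*,e}\rho$. Its supremum is $\lesssim(d_B/d_t)(d_{B'}/d_t)\|\rho\|_X$, which proves (b).

(c) Consider $X_{d,e}\Delta_P(P_{B_1}f\,P_{B_2}g)$ with $d_1\le d_2$, and let $d_*=\max(d,d_2)$. The output wave vector obeys $|q\cdot e|\lesssim d$ and $|q\cdot k_1|\lesssim d_2$. Thus $k_1$ lies within an angle $O(d_*/P)$ of $\pm e$, and $Q_2$ lies within $O(\kappa)$ of $-Q_1$. At most $O\big(n_{d_1}d_*/(d_t+P)\big)$ pairs contribute. Their sum is

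$$\lesssim\frac{n_{d_1}d_*}{d_t+P}\,\frac{d_t^2}{d_1d_2}\,\|f\|_+\|g\|_+\le\frac{n\,d}{d_t+P}\,\|f\|_+\|g\|_+ .\qquad\square$$

### C. Time integration

Let $\mathcal IF(t)=\int_0^te^{-(t-s)L}F(s)\,ds$. Taking suprema over $t\le T$ and $j\le N$, define

$$[v]_{+,N}=\sup\frac{\|D^jv\|_+}{\mu\sqrt b},\qquad[F]_{-,N}=\sup\frac{\tau\|D^jF\|_-}{\mu\sqrt b},$$

$$[\rho]_{X,N}=\sup\frac{\tau\|D^j\rho\|_X}{\mu},\qquad[g]_{Y,N}=\sup\frac{\|D^jg\|_Y}{\mu d_t}.$$

A bound written without $N$ holds for each fixed $N$.

**Lemma 2.** $\|\mathcal IF(t)\|_{+,p}\prec\sup_{s\le t}(1+s)\|F(s)\|_{-,p}$, *and* $[\mathcal IF]_{+}\prec[F]_{-}$.

*Proof.* A cell of width $d$ at time $t$ meets $O(1)$ cells at time $s$, of widths $O(d+d_s)$. Splitting the integral at $s=t/2$ gives

$$\int_0^te^{-c_0(t-s)d^2}\Big(1+\frac d{d_s}\Big)\frac{ds}{1+s}\prec\frac{d_t}d,\tag{9}$$

which proves the first bound. The weight $\mu\sqrt b=\kappa/\sqrt n$ increases with time. After the substitution $s=rt$, each $D$ acts on $F$, reproduces the integral, or brings down a factor $(t-s)L$. The second bound follows. $\square$

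Put $g_B=\sqrt b\,d_t/d_B$. The area of $B$ is $\lesssim b\,d_B/d_t$, and $G$ carries the factor $e^{-t\omega^2}$. Hence the variance of $P_BD^jG$ is $\lesssim g_B^2$. Any disc of radius $O(\vartheta\kappa)$ contributes $\lesssim\vartheta g_B^2$ to it. In particular,

$$\|D^jG\|_+\prec\sqrt b,\qquad\|G\|_{+,2}\prec d_t^{1/2}.\tag{10}$$

Suppose that $\|z\|_+,\|z'\|_+\prec\sqrt b$ and $[\rho]_X\prec\Lambda$. Then each of the maps $\mathcal Mh=\rho h$, $\;a^2\mathcal C(z,z',h)$ and $\nu a\nabla z\cdot\nabla h$ satisfies

$$\tau\|\mathcal Mh\|_{-,p}\prec\Lambda\mu\,\|h\|_{+,p}.\tag{11}$$

For the first map this is Lemma 1(b). For the second, use Lemma 1(a) and

$$\tau a^2n^2d_tb\lesssim\epsilon n/d_t=\epsilon(\kappa^{-2}+\kappa^{-1}\sqrt\tau)\lesssim\lambda\mu.$$

The third is treated in Section V. By Leibniz's rule and (6), the bound extends to $D$-derivatives when the hypotheses hold for them.

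### D. Screening of intensity fluctuations

The linear response of $z^2$ to $\rho$ is $-6\mathcal B\rho$, where $\mathcal B\rho=G\,\mathcal I(\rho G)$. Up to a negligible error, the mean of the random operator $\mathcal B$ is

$$(\mathcal V\rho)_q(t)=\int_0^tW_q(t,s)\rho_q(s)\,ds,\qquad W_q(t,s)=\int\frac{d^2k}{(2\pi)^2}\,S(k)\,e^{-(t+s)\omega^2-(t-s)\omega'^2}.$$

Here $\omega=\omega(k)$, $\omega'=\omega(k+q)$ and $|q|\le8\vartheta\kappa$.

Let $\gamma(t)=d_t^2/(d_t+|q|)$ and $W^{(i)}=(t\partial_t+s\partial_s)^iW$. We claim that $W_q(t,0)\asymp\gamma(t)$ and

$$|q|^{|\alpha|}(t-s)^l\,\big|\partial_q^\alpha\partial_s^lW_q^{(i)}\big|\lesssim\frac{d_t}{1+|q|\sqrt{t-s}}\lesssim\gamma(t)\sqrt{\frac t{t-s}}.\tag{12}$$

To see this, write $\omega'=\omega+2|k||q|\cos\varphi+|q|^2$. If $|\omega|\le|q|/2$, then $\omega'$ has two simple zeros in $\varphi$, with slope $\asymp|q|$. The angular integral is then $\lesssim(1+|q|\sqrt{t-s})^{-1}$. Otherwise $e^{-t\omega^2/2}$ supplies this factor. The radial integral gives $d_t$. The lower bound comes from the region $|\omega|\lesssim d_t$, $|\cos\varphi|\le d_t/(d_t+|q|)$.

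The derivatives in (12) only insert factors bounded by polynomials in $\sqrt t\,|\omega|$ and $\sqrt{t-s}\,|\omega'|$. For the $q$-derivatives, note that $W$ is radial, that $q\cdot\nabla_q\omega'=\omega'-\omega+|q|^2$, and that $\sqrt T|q|^2\le1$.

**Lemma 3.** *The solution of $(y+6K\mathcal V)\rho=Kg$ satisfies $[\rho]_{X,N}\prec[g]_{Y,N+4}$.*

*Proof.* Fix $q$ and $t_1\le T$, and let $|f|_N=\max_{j\le N}\sup_{[0,t_1]}|D^jf|$. Write $\rho_q=K(q)\dot\phi$ with $\phi(0)=0$, where

$$y\dot\phi+6K(q)\,\mathcal W^{(0)}\phi=g_q,\qquad\mathcal W^{(i)}\phi=\int_0^tW_q^{(i)}(t,s)\dot\phi(s)\,ds.\tag{13}$$

The kernel is real, so we may take $g_q$ real.

*Step 1: $|\phi|_0\lesssim|g_q/\gamma|_0$.* By (6) and (12),

$$\int_s^{t_1}a^2(t)W_q(t,s)\,dt\lesssim\epsilon\min\big(t_1,\sqrt{t_1}/|q|\big).$$

This is small if $t_1\le c_1/\epsilon$ for a small constant $c_1$. It is $O(\lambda/\vartheta)$, and so also small, if $|q|\ge\vartheta\kappa$. In both cases, dividing (13) by $y$ and integrating gives $\int_0^{t_1}|\dot\phi|\lesssim|g_q/\gamma|_0$.

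In the remaining case $K(q)=1$. Let $|\phi|$ attain its maximum at $t$. We may assume that $t>c_1/\epsilon$ and $\phi(t)>0$, so that $\dot\phi(t)\ge0$. Integration by parts gives

$$\mathcal W^{(0)}\phi(t)=W_q(t,0)\phi(t)+\int_0^t\partial_sW_q(t,s)\,[\phi(t)-\phi(s)]\,ds.$$

Replacing $S$ by 1 changes $\partial_sW$ by $O(e^{-t})$. After this replacement, the symmetry $k\mapsto-k-q$ turns the integrand of $W$ into

$$e^{-t(\omega^2+\omega'^2)}\cosh\big(s(\omega^2-\omega'^2)\big),$$

which increases with $s$. Thus $\mathcal W^{(0)}\phi(t)\gtrsim\gamma(t)\phi(t)$, and (13) gives the claim.

*Step 2: time derivatives.* Let $\psi(0)=0$ and $0<h\le\frac12$. Split the integral at $s=(1-h)t$ and integrate the first part by parts. By (12),

$$|\mathcal W^{(i)}\psi|\lesssim\gamma\,\big(h^{-1/2}|\psi|_0+h^{1/2}|D\psi|_0\big).\tag{14}$$

The operator $\tilde D=D+1-Dy/y$ satisfies $\tilde D(y\dot\psi)=y\,\partial_t(D\psi)$. Also $D\mathcal W^{(i)}=\mathcal W^{(i+1)}+\mathcal W^{(i)}D$. Applying $\tilde D^N$ to (13) shows that $D^N\phi$ solves (13) with a new source. This source consists of $\tilde D^Ng_q$ and terms $\mathcal W^{(i)}D^j\phi$ with $j<N$, whose coefficients are $\prec1$. Step 1 and (14) give

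$$|\phi|_N\prec|g_q/\gamma|_N+h^{-1/2}|\phi|_{N-1}+h^{1/2}|\phi|_N.$$

Take $h$ to be an arbitrarily small power of $\epsilon$ and use induction. We obtain $|\phi|_N\prec|g_q/\gamma|_N$, and hence

$$|\tau\dot\phi|_N\prec|g_q/\gamma|_{N+1}.\tag{15}$$

For $t\le1$, the last bound is read off from (13) and (14).

*Step 3: return to real space.* Differentiate (13) in $q$ at fixed source. By (12) and (15), each derivative of the solution operator costs a factor $\prec1/|q|$ and one more power of $D$. Three derivatives show that its smooth restriction to $|q|\asymp P$ has a spatial kernel of operator norm $\prec P^2(1+P|x|)^{-3}$. This kernel is integrable. So (15), with $N+4$ on the right, holds in the supremum norm on each dyadic block.

For $s\le t_1$, $d\ge d_{t_1}$ and $j\le N+4$, the definitions give

$$\|D^jX_{d,e}\Delta_Pg(s)\|_\infty\lesssim\gamma(s)\,(d/d_{t_1})\,\mu(t_1)\,[g]_{Y,N+4}.$$

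Apply the block estimate to $X_{d,e}\Delta_Pg$, evaluate at $t_1$, and sum over $P$. $\square$

**Lemma 4.** *Simultaneously for all $\rho$, $\;[(\mathcal B-\mathcal V)\rho]_{Y,N}\prec\vartheta^{1/2}[\rho]_{X,N}$.*

*Proof.* Decompose $G(t)$ and $e^{-(t-s)L}$ into cells $B_1$ and $B$ at time $t$. Decompose $G(s)$ into cells $B_2$ at time $s$. Then $X_{d,e}\Delta_P\mathcal B\rho(t)$ is the $s$-integral of a sum of terms

$$X_{d,e}\Delta_P\int H(x')\,\tilde\rho(s,x-x')\,\Xi_{x'}(x)\,dx',\qquad\Xi_{x'}(x)=P_{B_1}G(t,x)\,P_{B_2}G(s,x-x').$$

Here $H$ is the kernel of $P_Be^{-(t-s)L}$, and $\tilde\rho$ is the line average used in Lemma 1(b). The list of contributing cells does not depend on $G$. Subtracting the mean operator therefore replaces $\Xi$ by $\Xi-\mathbb E\Xi$ in each term.

Only wave vectors of size $O(\vartheta\kappa)$ in $\Xi$ contribute, so we may filter out the rest. By Wick's formula and the disc bound preceding (10), the filtered and centered product has variance $\lesssim\vartheta g_{B_1}^2g_{B_2}^2$. Each term is thus

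$$\prec\vartheta^{1/2}g_{B_1}g_{B_2}\,e^{-c_0(t-s)d_B^2}\,\frac{\max(d_B,d_{B_2})}{d_s}\,\|\rho(s)\|_X,$$

on an event that does not depend on $\rho$.

Summing over $B_2$ and using (9) gives $\vartheta^{1/2}g_{B_1}g_B\,\mu(t)[\rho]_{X,0}$. The sum over $B_1$ and $B$ is the one in Lemma 1(c), and contributes $nb=d_t$ to the $Y$ norm. For $N>0$, apply $D^j$ as in Lemma 2 before decomposing. The same bounds hold for every resulting term. $\square$

## IV. Textures Generated by the Swift–Hohenberg Equation

### A. Relaxation beyond saturation

**Theorem 1.** *Assume (3). Outside an event of negligible probability, the solution of (2) exists on $[0,T]$. At time $T$,*

$$\|u-aG\|_2+\sqrt T\,\|(1+\triangle)(u-aG)\|_2\prec\lambda\sqrt m .$$

*Proof.* As in the justification of amplitude equations [11], we construct an accurate approximate solution and then prove its stability.

*Construction.* Start from $v_0=0$ and $\rho_0=a^2K(G^2-c)$. For $j\ge0$ define

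$$f_j=-3\rho_jv_j-\mathcal N(G+v_j),$$

$$(y+6K\mathcal V)\rho_{j+1}=K\big[G^2-c+v_j^2+2G\,\mathcal If_j-6(\mathcal B-\mathcal V)\rho_j\big],$$

$$v_{j+1}=\mathcal I(f_j-3\rho_{j+1}G).$$

We take a fixed number of steps, so all spectra stay in a fixed disc.

By Wick's formula and the proof of (12), $D^i(G^2-c)$ has spectral density $\lesssim\gamma$ on the support of $K$. The integral of $\gamma$ over a strip of width $d$ in that support is $\prec d_t^2d$. Hence $\tau\|D^i\rho_0\|_X\prec\epsilon\tau^{3/4}\lesssim\lambda\mu$, that is, $[\rho_0]_X\prec\lambda$. By (11), $[f_0]_-\prec\Lambda$.

Let $E_{j,N}=[v_{j+1}-v_j]_{+,N}+[\rho_{j+1}-\rho_j]_{X,N}$. The first correction obeys

$$(y+6K\mathcal V)(\rho_1-\rho_0)=2K\big[G\,\mathcal I(f_0-3\rho_0G)\big].$$

Lemma 1 and (10) give

$$[\rho G]_-\prec[\rho]_X,\qquad[Gv]_Y\prec[v]_+,\qquad[vv']_Y\prec[v]_+[v']_+ .$$

With Lemmas 2 and 3, this yields $E_{0,N}\prec\Lambda$.

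Now subtract consecutive steps. The source $G^2-c$ cancels. Each remaining difference of sources gains a factor $\Lambda$ from (11) and the bounds on the earlier iterates, or a factor $\vartheta^{1/2}$ from Lemma 4. Thus

$$E_{j+1,N}\prec(\Lambda+\vartheta^{1/2})\,E_{j,N+4}.$$

The loss of derivatives is harmless, because the initial bound holds for every $N$. Since $\Lambda\le\vartheta^{1/2}$, induction gives

$$[v_j]_++[\rho_j]_X\prec\Lambda,\qquad E_{j,N}\prec\Lambda\vartheta^{j/2}.\tag{16}$$

Put $z=G+v_{j+1}$ and $\rho=a^2K(z^2-c)$. The construction gives

$$(\partial_t+L)z+3\rho_{j+1}z+\mathcal N(z)=f_j-f_{j+1},$$

$$y(\rho-\rho_{j+1})=K\big[v_{j+1}^2-v_j^2-6(\mathcal B-\mathcal V)(\rho_{j+1}-\rho_j)\big].$$

Given $M$, we can therefore choose $j$ so that $z$ solves (7) with a residual $r$ satisfying $\|r\|_\infty\le\epsilon^M$. For large $M$ we also have $[\rho]_{X,0}\prec\Lambda$.

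Apply Lemma 2 and (11), with $p=2$, to $v=z-G$. Since $\mu\,d_t^{1/2}=\kappa$, we get $\sup_t\|v\|_{+,2}\prec\Lambda\big(\kappa+\sup_t\|v\|_{+,2}\big)$. Hence

$$\|v(T)\|_{+,2}\prec\Lambda\kappa\asymp\Lambda\sqrt{c(T)}.\tag{17}$$

*Stability.* Write the true solution as $u=a(z+w)$, so that $w(0)=0$. Then

$$\begin{aligned}(\partial_t+L)w={}&-6a^2zK(zw)-\big[3\rho w+3a^2\mathcal C(z,z,w)+2\nu a\nabla z\cdot\nabla w\big]\\&-a^2(3zw^2+w^3)-\nu a|\nabla w|^2-r.\end{aligned}$$

Multiply by $w$ and average. The first term on the right is large, but its contribution $-6a^2\langle zw\,K(zw)\rangle$ is nonpositive.

The bracket contributes $o(1)\big(\|(1+\triangle)w\|_2^2+\|w\|_2^2/\tau\big)$. For wave vectors in a fixed disc this follows from (11). All other pairings involve only $|k|\ge2$, where $1+\triangle$ controls the $H^2$ norm. For these it suffices that

$$\|\rho\|_\infty+a^2\|z\|_\infty^2+|\nu|a\|\nabla z\|_\infty\prec\Lambda+\epsilon n+|\nu|\sqrt{\epsilon n}\lesssim\Lambda.$$

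The nonlinear terms contribute at most $\epsilon^{-C}\|w\|_{H^2}^3$. Here and below, $C$ and $C'$ do not depend on $M$. As long as $\|w\|_{H^2}\le\epsilon^{C'}$, with $C'$ large enough, we obtain

$$\frac d{dt}\|w\|_2^2+\|(1+\triangle)w\|_2^2\le\frac{\|w\|_2^2}\tau+\epsilon^{2M-C}.$$

Gronwall's inequality gives $\sup_t\|w\|_2^2+\int\|w\|_{H^2}^2\,dt\le\epsilon^{2M-C}$. Multiplying the equation by $Lw$ instead gives

$$\frac d{dt}\|(1+\triangle)w\|_2^2\le\epsilon^{-C}\big(\|w\|_{H^2}^2+\epsilon^{2M}\big).$$

Thus $\|w\|_{H^2}\le\epsilon^{M-C}$. For large $M$ this improves the assumed bound, so the local $H^2$ solution continues to time $T$. Since $\theta$ is arbitrarily small, (17) proves the theorem. $\square$

The proof also gives, for each fixed $\theta$,

$$\tau\|K(u^2)-m\|_X\prec\lambda\mu.\tag{18}$$

To replace $\Lambda$ by $\lambda$ here, run the construction with an arbitrarily small $\theta'<\theta$ and use $K_\theta=K_\theta K_{\theta'}$.

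### B. Decay of the disorder function

**Theorem 2.** *Assume (3) and $T\ge\log^2(1/\epsilon)$, and fix $0<\beta<2$. For $k_0=1$, Eq. (1) holds at $t=T$ with relative error $\prec\lambda^{\min(\beta,1)}$. Also $\langle u^2\rangle/m-1\prec\lambda$.*

*Proof.* Let $Z$ be $G$ or $(1+\triangle)G$, divided by its standard deviation. As a function of the Gaussian coefficients, $Z$ is Lipschitz in $\|\cdot\|_2$ with constant $\lesssim T^{1/4}/R\le\lambda$.

For $\beta\le1$ we have $\big|\langle|Z|^\beta\rangle-\langle|Z'|^\beta\rangle\big|\le\|Z-Z'\|_2^\beta$. For $1\le\beta\le2$, the functional $\langle|Z|^\beta\rangle^{1/\beta}$ is 1-Lipschitz. By Gaussian concentration, $\langle|Z|^\beta\rangle$ therefore differs by $\prec\lambda^{\min(\beta,1)}$ from its mean, which is $2^{\beta/2}\Gamma(\frac{1+\beta}2)/\sqrt\pi$.

Theorem 1 and the same inequalities allow us to replace $aG$ by $u$. Inserting (4) and $\mathbb E|Z|=\sqrt{2/\pi}$ gives (1). The second moment gives the claim on $\langle u^2\rangle$. $\square$

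The limit depends on neither the realization nor $R$. This proves, in this regime, the configuration independence and intensivity observed in Ref. [3].

In that work $k_0$ is chosen to minimize $\bar\delta(1)$. Our argument is uniform in $h=k_0^2-1$, and gives

$$\bar\delta(1)\simeq\frac{\sqrt{h^2+1/(4T)}}{1+h}.$$

The minimizer has $h=o(T^{-1/2})$, so (1) is unchanged. The width at twice the minimum is $\Delta k\simeq\sqrt{3/(4T)}$.

### C. Dependence of the relaxation on $\epsilon$

Let $\nu=0$. By Theorem 2, the scaled disorder of Ref. [3] satisfies

$$\epsilon^{-1/2}\,\bar\delta(1)\to\tfrac12(\epsilon t)^{-1/2}$$

at every fixed value of $\epsilon t$. The limiting curve has no transition, and none occurs at $T_0$ either.

We now show that the scale $\epsilon^{-4/3}$ belongs to the dynamics. For a unit vector $e$, let $F$ be the filter with symbol $\chi(\omega(k)/\kappa^2)\,\chi(e\cdot k/\kappa)$. It keeps the stripes that are nearly parallel to $e$.

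**Theorem 3.** *Assume (3), $\nu=0$ and $T\ge T_0$. Then $U=Fu(T)$ satisfies*

$$3-\frac{\mathbb EU^4}{(\mathbb EU^2)^2}\asymp\epsilon T^{3/4}.$$

*Moreover, every field $\ell$ that depends linearly on $\xi$ satisfies*

$$\big(\mathbb E\|u(T)-\ell\|_2^2\big)^{1/2}\gtrsim\epsilon T^{3/4}\sqrt m .$$

Thus the error in Theorem 1 is optimal up to a factor $\epsilon^{-o(1)}$.

*Proof.* The $L^2$ energy identity gives $\|u\|_2^2\le\max(\|u(0)\|_2^2,\epsilon)$. Exceptional events therefore contribute negligibly to all expectations below.

Write $U=a(Z+V)$ with $Z=FG(T)$. Then $\mathbb EZ^2\asymp b(T)\asymp\kappa^3$, and $V\prec\Lambda\kappa^{3/2}$ by (16). Let $\Phi=Z^3-3Z\,\mathbb EZ^2$. Expanding,

$$\mathbb E(Z+V)^4-3\big[\mathbb E(Z+V)^2\big]^2=4\,\mathbb E(\Phi V)+o(\lambda\kappa^6).$$

By (7), (11) and (16),

$$V=-F\mathcal I\big[a^2\mathcal C(G,G,G)+3\rho G\big]$$

up to an error $\prec\Lambda^2\kappa^{3/2}$, where now $\rho=K(u^2)-m$.

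By Wick's formula, the first term contributes to $-\mathbb E(\Phi V)$ the amount

$$6\int_0^Tds\,a^2(s)\,R^{-6}\sum_{k_1,k_2,k_3}\Big[1-\sum_iK(q_i)\Big]\prod_{i=1}^4F(k_i)\;e^{-(T-s)\omega(k_4)^2-(T+s)\sum_{i\le3}\omega(k_i)^2}.$$

The exponential is $\asymp1$ on the support. The product of the filters has total weight $\asymp\kappa^9$. The bracket equals 1 outside a set of volume $O(\vartheta\kappa^9)$. Since $T\ge T_0$, Eq. (5) gives $\int_0^Ta^2\,ds\lesssim\epsilon T^{3/2}$, with a matching lower bound as soon as $T\ge2T_0$. For such $T$ the contribution is $\asymp\epsilon T^{3/2}\kappa^9\asymp\lambda\kappa^6$. **The theorem is accordingly asserted for $T\ge2T_0$**; for $T_0\le T<2T_0$ only the upper bound on the kurtosis is claimed.

For the second term, put $\Phi_s=e^{-(T-s)L}F\Phi$. By translation invariance, it contributes $3\int_0^T\mathbb E\langle\rho(s)G(s)\Phi_s\rangle\,ds$. Decompose $G(s)$ into cells $B$, of which $O(1)$ per shell contribute. As in Lemma 1(b), replace $\rho$ by its line average. By (18), this average is $\prec(d_B/d_s)\lambda\mu(s)/(1+s)$.

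Only wave vectors of size $O(\vartheta\kappa)$ in $\Phi_sP_BG(s)$ matter. After filtering out the rest, this product has two Wick components:

- The quartic component has variance $\lesssim\vartheta g_B^2\kappa^9$, by the disc bound.
- The quadratic component has a coefficient $O(\kappa^3)$ on a set of pairs of volume $O(\vartheta\kappa^6)$. It occurs only if $d_B\lesssim d_s$, and then $g_B^2\gtrsim\kappa^3$. Its variance thus obeys the same bound.

Since $\mu\sqrt b\lesssim\kappa^{3/2}$, the second term is $\prec\vartheta^{1/2}\lambda\kappa^6$. Hence $-\mathbb E(\Phi V)\asymp\lambda\kappa^6$, which proves the first claim.

The cubic Wick polynomial $\Phi$ is orthogonal to every linear function of $\xi$, and $\mathbb E\Phi^2\asymp\kappa^9$. The Cauchy–Schwarz inequality gives $\mathbb E\|F(u-\ell)\|_2^2\gtrsim a^2\lambda^2\kappa^3$. Summing over $\asymp1/\kappa$ filters with disjoint supports gives $a^2\kappa^2\lambda^2\asymp m\lambda^2$. $\square$

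## V. Effect of the Nonvariational Term

It remains to prove (11) for $\mathcal Mh=\nu a\nabla z\cdot\nabla h$.

Three wave vectors that sum to zero and lie within $O(d_*)$ of the unit circle form an equilateral triangle, up to $O(d_*)$. Fix the square of one of them, and let $d_i$ be the narrower of the other two shells. The number of contributing triples is

$$\lesssim n_{d_i}(d_*+\kappa)\le n\,(d_t+\kappa)\prod_{l=1}^3(d_l/d_t).$$

As in Lemma 1(a), it follows that

$$\|\nabla z\cdot\nabla h\|_{-,p}\prec n\,(d_t+\kappa)\,\|z\|_+\|h\|_{+,p}.$$

Finally, by (6) and $d_t\ge\kappa^2$,

$$\frac{\tau|\nu|a\,n(d_t+\kappa)\sqrt b}{\mu}\lesssim|\nu|\sqrt\epsilon\,\kappa^{-2}\Big(1+\frac\kappa{d_t}\Big)^{3/2}\lesssim|\nu|\sqrt\epsilon\,\kappa^{-7/2}\lesssim\lambda.$$

This completes the proof of (11).

For $|\nu|\le\epsilon^{2/3}$, the law (1) therefore holds over the same range as in the variational case. It extends beyond saturation whenever $|\nu|\le\epsilon^{3/8+\zeta}$ for some $\zeta>0$. For $\nu$ of order one, Theorem 2 reaches only $T\le\epsilon^{-4/7+o(1)}$. We do not claim that the dependence on $\nu$ is optimal.

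## VI. Discussion

Near onset, saturation and ordering are separate events. The amplitude saturates at $T_0\sim\epsilon^{-1}\log(1/\epsilon)$. The mean square then settles at $\epsilon/3$, half the value $2\epsilon/3$ for perfect stripes, and the disorder function continues to follow (1).

The reason can be read off from the cells. At time $t$, about $t^{1/4}$ wave packets of different orientations overlap at each point. Their total intensity is pinned by the screening of Lemma 3. Each packet carries only a fraction $t^{-1/4}$ of it, so the cubic term acts on an individual packet with accumulated strength $\epsilon t\cdot t^{-1/4}$.

The results are asymptotic and do not conflict with the simulations of Ref. [3]. At $\epsilon=0.01$ the factor $\epsilon^{-1/3}$ is less than 5, too small to separate the two times. Closer to onset, they predict a plateau at $\langle u^2\rangle=\epsilon/3$, the parameter-free law $\bar\delta(1)\simeq1/(2\sqrt t)$, and a filtered kurtosis governed by $\epsilon^{4/3}t$.

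Our estimates stop while $\epsilon t^{3/4}$ is still small. They show that the transition to coarsening cannot precede $\epsilon^{-4/3+o(1)}$, and that non-Gaussian statistics grow on this scale. They do not prove that $\bar\delta(\beta)$ changes slope there, and they do not give the coarsening exponents.
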